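\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{{\overline{\Omega}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\ub}{{\underline{b}}}
\newcommand{\uc}{{\underline{c}}}
\newcommand{\ue}{{\underline{e}}}
\newcommand{\n}{{\underline{n}}}
\newcommand{\ou}{{\underline{u}}}
\newcommand{\ov}{{\underline{v}}}
\newcommand{\ow}{{\underline{w}}}
\newcommand{\oo}{{\underline{\omega}}}
\newcommand{\utau}{{\underline{\tau}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\normalsize AN EXPLICIT COUNTEREXAMPLE TO PERSISTENCE AND TO STRONG
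INVISCID LIMITS, IN EVERY SMOOTH BOUNDED DOMAIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beir\~ao da Veiga and Crispo proved that the three-dimensional Euler
flow need not preserve the slip condition $\oo\times\n=0$ near a
boundary point of non-zero Gaussian curvature. This rules out strong
inviscid limits under that condition. We give a short proof of their
theorem. The initial velocity is written in closed form, and is tested
at a single point by the product rule in Cartesian coordinates. No
boundary value problem is solved to construct it, and the topology of
the domain plays no role. The proof yields a little more: one non-zero
principal curvature is enough, umbilical points are included, and the
slip condition is lost at the prescribed point itself.

\vspace{.2cm}

{\bf Mathematics Subject Classification} 35Q30, 35Q31, 76D09.

\vspace{.2cm}

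{\bf Keywords.} Euler equations, vanishing viscosity, slip boundary
conditions, persistence property.
\end{abstract}

\section{Introduction and main result.}
We are concerned with the behaviour at the boundary, for $\nu\to0$, of
the solutions to the Navier-Stokes problem
\begin{equation}
\left\{
\begin{array}{ll}
\pa_t\ou^\nu+(\ou^\nu\cdot\nabla)\,\ou^\nu+\nabla p^\nu=\nu\,\Delta\ou^\nu,
\quad \dv\ou^\nu=0 & \text{in }\Om,\\
\ou^\nu\cdot\n=0,\quad \oo^\nu\times\n=0 & \text{on }\Ga,\\
\ou^\nu(0)=\ua,
\end{array}
\right.
\label{ns}
\end{equation}
where $\oo^\nu=\curl\ou^\nu$. The limit problem is the Euler system
\begin{equation}
\left\{
\begin{array}{ll}
\pa_t\ou+(\ou\cdot\nabla)\,\ou+\nabla p=0,\quad \dv\ou=0 & \text{in }\Om,\\
\ou\cdot\n=0 & \text{on }\Ga,\\
\ou(0)=\ua,
\end{array}
\right.
\label{eu}
\end{equation}
which imposes no boundary condition on $\oo=\curl\ou$.

\vspace{0.2cm}

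\emph{The domain $\Om$:} Throughout, $\Om\subset\R^3$ is a smooth
bounded domain of arbitrary topology, $\Ga$ is its boundary, and $\n$
is the exterior unit normal. The principal curvatures $\ka_1,\ka_2$
are the eigenvalues of the differential of $\n$ along $\Ga$. There is
always a point where $\ka_1\ka_2\neq0$, for instance a point of $\Ga$
at maximal distance from the origin.

\begin{definition}
A field $\ua\in C^\infty(\oO)$, with $\ub=\curl\ua$, is
\emph{admissible} if
\[
\dv\ua=0\ \text{ in }\Om,\qquad
\ua\cdot\n=0\ \text{ and }\ \ub\times\n=0\ \text{ on }\Ga.
\]
\end{definition}

For admissible $\ua$ there are $T>0$ and a unique solution
$\ou\in C([0,T];H^4(\Om))$ of \eqref{eu}, see \cite{EM}, \cite{Te}.
This is the solution meant below. It belongs to $C([0,T];C^2(\oO))$,
so the vorticity equation
\begin{equation}
\pa_t\oo=\curl(\ou\times\oo)
\label{vort}
\end{equation}
holds pointwise in $[0,T]\times\oO$.

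\begin{definition}
The \emph{persistence property} holds for the datum $\ua$ if
$\oo\times\n=0$ on $(0,t_0)\times\Ga$ for some $t_0>0$. A convergence
$\ou^\nu\to\ou$ in $(0,t_0)\times\Om$ is a \emph{strong inviscid
limit} if it is strong enough for the condition $\oo^\nu\times\n=0$ to
pass to the limit on $(0,t_0)\times\Ga$.
\end{definition}

These notions are taken from \cite{BC}. By the trace theorem,
convergence in $L^1(0,t_0;W^{2,1})$ is strong, and so is convergence
in $L^1(0,t_0;W^{s,q})$ with $q>1$ and $s>1+1/q$.

\vspace{0.2cm}

Strong inviscid limits do hold for flat boundaries, see \cite{XX},
\cite{BCG}. Beir\~ao da Veiga and Crispo observed in \cite{BCball}
that, by \eqref{vort}, persistence is impossible as soon as
\begin{equation}
\curl(\ua\times\ub)\times\n\neq0
\label{defect}
\end{equation}
somewhere on $\Ga$, and they found such data in a ball. They then
treated general domains in \cite{BC}. Their main result,
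\cite[Theorem 1.3]{BC}, says that if $\ka_1\ka_2\neq0$ at $x_0\in\Ga$,
then some admissible field satisfies \eqref{defect} along a sequence
of boundary points tending to $x_0$, so that persistence and strong
inviscid limits fail in general. An intrinsic geometric proof of this
failure was later given by Chen, Li and Qian \cite[Section 6]{CLQ}.

We prove the theorem of \cite{BC} in the following stronger form.

\begin{theorem}
Assume that one of the principal curvatures at $x_0\in\Ga$, say $\ka$,
is different from zero, and let $\utau$ be a corresponding unit
principal direction. Then there is an admissible field $\ua$, given by
formula \eqref{datum} below, with the following properties.\par
a) The inequality \eqref{defect} holds in a whole $\Ga$-neighborhood
of $x_0$.\par
b) The persistence property fails. More precisely,
\begin{equation}
\oo(t,x_0)\cdot\utau=-2\,\ka\,t+o(t)\qquad\text{as }t\to0^+.
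\label{growth}
\end{equation}\par
c) There is no strong inviscid limit on $(0,t_0)$, however small
$t_0>0$ is.
\label{main}
\end{theorem}

The proof is given in sections 3 and 4, which do not depend on
section 2.

\section{Remarks}
The argument in \cite{BC} has three parts. First,
$\curl(\ua\times\ub)\times\n$ is computed in curvilinear coordinates
built on the lines of curvature, the umbilical case being left to the
reader. Next, a normal vorticity is prescribed on $\Ga$ and extended
to a solenoidal field, and $\ua$ is recovered from the existence
theory for the div-curl system in multiply connected domains
\cite{FT}. This gives no control on $\ua(x_0)$, so a third argument is
needed to find nearby points where $\ua\neq0$. The result in
\cite{CLQ} is a criterion on the initial vorticity at a point of
non-zero Gaussian curvature. To obtain a counterexample from a
criterion, one still needs admissible data which satisfy it.

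Here the formula \eqref{datum} prescribes both $\ua(x_0)$ and
$\ub(x_0)$. It replaces the extension theorem and the div-curl theory,
and it makes the third part unnecessary. Of the first part there
remains only one Cartesian component at one point.

\vspace{0.2cm}

Several ingredients are borrowed. The passage from \eqref{defect} to
b) and c) is the argument of \cite{BCball}. The value $-2\ka$ in Lemma
\ref{point}, which we compute directly, is an instance of the identity
in \cite[Theorem 3.1]{BC}. Tangential differentiation of
$\ua\cdot\n=0$ is the usual way to compare slip conditions, see
\cite[Appendix B]{GK}. Finally, adjusting boundary values by the curl
of a potential which vanishes on $\Ga$ is a classical device, and
explicit boundary layer correctors for slip conditions are used in
\cite{GK}. Our contribution is the choice \eqref{datum} and the
shortening which it allows.

\vspace{0.2cm}

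One counterexample produces many. Let $\ua$ be the field \eqref{datum}
and let $\ua'$ be any admissible field, with curl $\ub'$. By Lemma
\ref{point},
\[
\utau\cdot\curl\big((\ua'+\varepsilon\ua)\times(\ub'+\varepsilon\ub)\big)(x_0)
\]
is a quadratic polynomial in $\varepsilon$ with leading coefficient
$-2\ka$. Hence $\ua'+\varepsilon\ua$ satisfies \eqref{defect} at $x_0$
for all but at most two values of $\varepsilon$. Such data therefore
form an open dense subset of the admissible fields, in the $C^\infty$
topology.

\vspace{0.2cm}

As in \cite{BC}, nothing is asserted here about the Navier condition
on the tangential stress, or about convergence in weaker norms. For
positive results of the latter kind see \cite{BS}, \cite{GK}.

\section{An identity at one point}
Fix $\rho\in C^\infty(\R^3)$ such that $\rho=0$ and $\nabla\rho=\n$ on
$\Ga$, for example the signed distance to $\Ga$, cut off away from
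$\Ga$. We extend the normal by setting $\n=\nabla\rho$ everywhere.

Take right-handed Cartesian coordinates with origin at $x_0$, and with
$\ue_1=\utau$, $\ue_3=\n(x_0)$. Then $\pa_1n_1(0)=\ka$. Since $\ue_1$
and $\ue_2$ are tangent to $\Ga$ at the origin, for smooth $f$ we have
\begin{equation}
f=0\ \text{ on }\Ga\quad\Longrightarrow\quad\pa_1f(0)=\pa_2f(0)=0.
\label{tang}
\end{equation}

\begin{lemma}
If $\ua$ is admissible, $\ua(0)=\ue_1$ and $\ub(0)=\ue_3$, then
\[
[\curl(\ua\times\ub)]_1(0)=-2\,\ka.
\]
\label{point}
\end{lemma}

\begin{proof}
Both fields are divergence free, so
$\curl(\ua\times\ub)=(\ub\cdot\nabla)\,\ua-(\ua\cdot\nabla)\,\ub$. At
the origin the first component of this vector is
$\pa_3a_1-\pa_1b_1$. At the same point, the boundary conditions and
\eqref{tang} give
\begin{equation}
\begin{aligned}
0&=b_2=\pa_3a_1-\pa_1a_3,\\
0&=\pa_1(\ua\cdot\n)=\pa_1a_3+\ka,\\
0&=\pa_1(b_1n_3-b_3n_1)=\pa_1b_1-\ka.
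\end{aligned}
\label{three}
\end{equation}
Hence $\pa_3a_1=-\ka$ and $\pa_1b_1=\ka$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Define
\begin{equation}
\ov=(1-x_2)\,(n_3,\,0,\,-n_1),\qquad
\ua=\ov+\tfrac12\curl\big(\rho^2\curl\ov\big),
\label{datum}
\end{equation}
and write $\uc=\curl\ov$. Clearly $\ov\cdot\n=0$ and $\ov(0)=\ue_1$.
Since $\n$ is a gradient, $\dv\ov=(1-x_2)(\pa_1n_3-\pa_3n_1)=0$, and
so $\dv\ua=0$. Further, \eqref{tang} applied to $|\n|^2-1$ gives
$\pa_2n_3(0)=0$, whence
\[
c_3(0)=-\pa_2v_1(0)=n_3(0)-\pa_2n_3(0)=1.
\]
Set $\ow=\n\times\uc+\frac12\,\rho\curl\uc$. By the product rule,
\[
\ua=\ov+\rho\,\ow,\qquad \ub=\uc+\n\times\ow+\rho\curl\ow.
\]
On $\Ga$, where $\rho=0$ and $|\n|=1$, these equations read
\begin{equation}
\ua=\ov,\qquad \ub=\uc+\n\times(\n\times\uc)=(\uc\cdot\n)\,\n.
\label{trace}
\end{equation}
Thus $\ua$ is admissible, $\ua(0)=\ue_1$ and $\ub(0)=\ue_3$.

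By Lemma \ref{point}, the component of $\curl(\ua\times\ub)(x_0)$
along the tangent vector $\utau$ is $-2\ka\neq0$. So \eqref{defect}
holds at $x_0$ and, by continuity, near $x_0$. This is a).

The function $t\mapsto\oo(t,x_0)\cdot\utau$ vanishes at $t=0$, and by
\eqref{vort} its derivative there is $-2\ka$. This is b).

Finally, by \eqref{growth} and the continuity of $\oo$, for every
$t_0\in(0,T]$ we have $\oo\times\n\neq0$ on a non-empty open subset of
$(0,t_0)\times\Ga$. A strong inviscid limit would force $\oo\times\n$
to vanish almost everywhere on this set. This proves c). \qed

\vspace{0.2cm}

We close with an example and two complements.

\begin{remark}
Let $\Om=\{|x|<1\}$, $x_0=(0,0,1)$ and $\rho=(|x|^2-1)/2$. Then
$\uc=(x_1,\,2-2x_2,\,x_3)$, and \eqref{datum} is the polynomial field
\[
\ua=\big(1-x_2-(2-3x_2)\,\rho\big)\,(x_3,\,0,\,-x_1).
\]
Direct differentiation gives $\ub=(1+2x_2-3x_2^2)\,\n$ on $\Ga$ and
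$\curl(\ua\times\ub)(x_0)=-2\,\ue_1$, in agreement with $\ka=1$.
\end{remark}

\begin{remark}
The datum can be supported in any neighborhood of $x_0$. Take
$\ov=(\pa_3\psi,0,-\pa_1\psi)$ with $\psi=\chi\,(1-x_2)\,\rho$, where
$\chi$ is a cut-off function equal to $1$ near $x_0$. This field is
still divergence free and tangent to $\Ga$, and it is unchanged near
$x_0$. The rest of the proof is the same.
\end{remark}

\begin{remark}
The curvature assumption is necessary for a). Let $\ua$ be any
admissible field and let $i,j\in\{1,2\}$. Arguing as in \eqref{three},
we find at the origin
\[
\pa_3a_i=\pa_ia_3=-\sum_{k=1}^2a_k\,\pa_i\pa_k\rho,\qquad
\pa_jb_i=b_3\,\pa_i\pa_j\rho.
\]
Therefore, at that point,
\[
[\curl(\ua\times\ub)]_i=b_3\,\pa_3a_i-\sum_{j=1}^2a_j\,\pa_jb_i
=-2\,b_3\sum_{j=1}^2a_j\,\pa_i\pa_j\rho.
\]
The symmetric matrix $(\pa_i\pa_j\rho(0))_{i,j\le2}$ has eigenvalues
$\ka_1,\ka_2$. So this is the identity of \cite[Theorem 3.1]{BC}, now
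including umbilical points. In particular, if $\ka_1=\ka_2=0$ at
$x_0$, no admissible field satisfies \eqref{defect} at $x_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCball} H.~Beir\~ao da Veiga and F.~Crispo, \emph{The 3-D
inviscid limit result under slip boundary conditions. A negative
answer}, J. Math. Fluid Mech. \textbf{14} (2012), 55--59;
arXiv:1010.5131.

\bibitem{BC} H.~Beir\~ao da Veiga and F.~Crispo, \emph{A missed
persistence property for the Euler equations, and its effect on
inviscid limits}, Nonlinearity \textbf{25} (2012), 1661--1669;
arXiv:1011.1117. Statement numbers refer to the arXiv version.

\bibitem{BCG} H.~Beir\~ao da Veiga, F.~Crispo and C.~R.~Grisanti,
\emph{Reducing slip boundary value problems from the half to the whole
space. Applications to inviscid limits and to non-Newtonian fluids},
J. Math. Anal. Appl. \textbf{377} (2011), 216--227.

\bibitem{BS} L.~C.~Berselli and S.~Spirito, \emph{Inviscid limits for
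the 3D Navier-Stokes equations with slip boundary conditions and
applications to the 3D Boussinesq equations}, arXiv:1207.6882.

\bibitem{CLQ} G.-Q.~G.~Chen, S.~Li and Z.~Qian, \emph{The inviscid
limit of the Navier-Stokes equations with kinematic and Navier
boundary conditions}, arXiv:1812.06565.

\bibitem{EM} D.~G.~Ebin and J.~Marsden, \emph{Groups of
diffeomorphisms and the motion of an incompressible fluid}, Ann. of
Math. \textbf{92} (1970), 102--163.

\bibitem{FT} C.~Foias and R.~Temam, \emph{Remarques sur les
\'equations de Navier-Stokes stationnaires et les ph\'enom\`enes
successifs de bifurcation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{5} (1978), 29--63.

\bibitem{GK} G.-M.~Gie and J.~P.~Kelliher, \emph{Boundary layer
analysis of the Navier-Stokes equations with generalized Navier
boundary conditions}, J. Differential Equations \textbf{253} (2012),
1862--1892; arXiv:1105.2324.

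\bibitem{Te} R.~Temam, \emph{On the Euler equations of incompressible
perfect fluids}, J. Funct. Anal. \textbf{20} (1975), 32--43.

\bibitem{XX} Y.~Xiao and Z.~Xin, \emph{On the vanishing viscosity
limit for the 3D Navier-Stokes equations with a slip boundary
condition}, Comm. Pure Appl. Math. \textbf{60} (2007), 1027--1055.

\end{thebibliography}
\end{document}
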